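# Higher exact dg structures are classified by Serre subcategories of regular modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogawa classified the exact dg structures on an idempotent complete connective dg category by bi-Serre subcategories. We classify the $n$-exact dg structures on an arbitrary additive dg category $\mathscr A$, for every $n\ge1$. They correspond to Serre subcategories of an abelian category defined by vanishing conditions on individual modules and their subquotients. One further explicit condition is needed only when $n=1$ and $H^0(\mathscr A)$ is not weakly idempotent complete. We also answer Ogawa's question of which exact structures on $H^0(\mathscr A)$ lift to $\mathscr A$. Over a field, we show that the greatest structures on $\mathscr A$ and on $H^0(\mathscr A)$ can be prescribed independently.

## Introduction

Quillen's exact categories have been generalized in two directions. Jasso's $n$-exact categories [Jas16] have conflations with $n+2$ terms. Chen's exact dg categories [Che24] have conflations that are exact up to homotopy. The $n$-exact dg categories of Mochizuki and Nakaoka [MN26] combine the two. In each setting one can ask for all such structures on a given category.

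Enomoto [Eno18] solved this problem for exact structures on an idempotent complete additive category, by passing from conflations to their defect modules. Klapproth [Kla24] extended the method to $n$-exact structures on such categories and obtained a greatest one. Ebrahimi and Wei [EW26] gave a second classification in the same setting. At the dg level, Ogawa [Oga26] proved that the exact dg structures on an idempotent complete connective dg category $\mathscr A$ correspond to the bi-Serre subcategories of a category $\mathcal C_2(\mathscr A)\subseteq\mathsf{tr}(\mathscr A)$. Ogawa compares this with a classification by ordinary Serre subcategories, whose ambient category is known only through the greatest exact structure.

We treat all $n$ without assuming idempotent completeness, and we describe the ambient abelian category directly. Let $\mathcal C_{n+1}(\mathscr A)$ consist of the $H^0(\mathscr A)$-modules $M\in\mathsf{tr}(\mathscr A)$ whose shifted dual $M^\dagger=\Sigma^{n+1}M^\vee$ is again a module. Call $M$ *regular* if all finitely generated submodules of $M$ and of $M^\dagger$, and the quotients by them, lie in $\mathcal C_{n+1}$. The regular modules form an abelian category $\mathcal R_{n+1}(\mathscr A)$. Call $M$ *realizable* if the two end terms of a resolution of $M$ can be prescribed arbitrarily (Definition 1.6).

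**Theorem A** (Theorem 2.3). *Let $\mathscr A$ be an additive dg category and $n\ge1$. Taking defects is an isomorphism between the posets of*

- *(a) $n$-exact dg structures on $\mathscr A$;*
- *(b) Serre subcategories of $\mathcal R_{n+1}(\mathscr A)$ whose objects are realizable.*

*Every object of $\mathcal R_{n+1}(\mathscr A)$ is realizable provided that*
$$n\ge2,\quad\text{or}\quad H^0(\mathscr A)\text{ is weakly idempotent complete.}\tag{$*$}$$

For $n=1$ and $\mathscr A$ idempotent complete, this recovers Ogawa's theorem through Proposition 2.2. Without $(*)$, realizability cannot be omitted (Example 2.6). The main tools are constructions of twisted complexes, and of morphisms between them, with both ends prescribed. We use neither a greatest structure nor an extriangulated structure on $H^0(\mathscr A)$. This matters for $n\ge2$, where [MN26] obtains an $n$-exangulated structure only under a vanishing hypothesis.

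The paper [Oga26] ends by asking which Quillen exact structures on $H^0(\mathscr A)$ lift to $\mathscr A$, and how the two posets of structures are related. The next two theorems answer this for all $n$.

**Theorem B** (Theorem 3.2, Corollary 3.3, Example 3.4). *Assume $(*)$. An $n$-exact structure $\mathcal E$ on $H^0(\mathscr A)$ lifts to $\mathscr A$ if and only if $\operatorname{Tor}^{\mathscr A}_{>0}$ against $H^0(\mathscr A)$ vanishes on its contravariant and covariant defects. Lifts are unique, and there is a greatest liftable structure. For $n\le2$, the structure $\mathcal E$ lifts if and only if its defects lie in $\mathcal R_{n+1}(\mathscr A)$. This last criterion fails for every $n\ge3$.*

**Theorem C** (Theorem 3.6). *Let $\mathcal E_1,\mathcal E_2$ be any two $n$-exact structures on an additive category $\mathcal B_0$ that is linear over a field and satisfies $(*)$. There is a dg category $\mathscr A$, with $H^0(\mathscr A)$ a square-zero extension of $\mathcal B_0$, with the following property. The posets of structures on $\mathscr A$, of structures on $H^0(\mathscr A)$, and of liftable structures are the posets of substructures of $\mathcal E_1$, of $\mathcal E_2$, and of $\mathcal E_1\cap\mathcal E_2$.*

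**Notation and conventions.** We fix $n\ge1$ and put $d=n+1$. The dg category $\mathscr A$ is small, and $\mathcal B=H^0(\mathscr A)$ is additive. Chen's axioms involve only $\tau_{\le0}\mathscr A$, and for general $n$ a structure on $\mathscr A$ means one on $\tau_{\le0}\mathscr A$. So we replace $\mathscr A$ by this cover. As in [MN26], we work with a quasi-equivalent model that is concentrated in degrees $\le0$ and has strict finite direct sums.

Objects of $\mathscr A$ are identified with representable dg modules. They generate a triangulated subcategory $\mathsf{tr}(\mathscr A)\subseteq\mathcal D(\mathscr A)$, to which we do **not** add direct summands. Unadorned $\operatorname{Hom}$ is taken in $\mathcal D(\mathscr A)$, and $\operatorname{fib}=\Sigma^{-1}\operatorname{Cone}$.

A *module* is an object of $\operatorname{Mod}\mathcal B$, the heart of the standard $t$-structure on $\mathcal D(\mathscr A)$. The cokernel $\operatorname{Cok}g$ of a morphism $g$ of $\mathcal B$ is formed there. Coherent modules form an extension-closed exact abelian subcategory $\operatorname{coh}\mathcal B$. Subcategories are full and closed under isomorphisms.

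## 1. On $n$-exact dg categories

### 1.1. Totalizations and the dg duality

A *complex* $\xi$ in $\mathscr A$ is a bounded twisted complex. It has terms $X_i\in\mathscr A$ and components $X_i\to X_j$ of degree $1+j-i$ for $i>j$. These twist the differential of $\bigoplus_i\Sigma^iX_i$ to give a dg module $M_\xi$, the *totalization*.

A *morphism* $f\colon\xi\to\eta$ is a closed degree zero map of totalizations. Its component $X_i\to Y_j$ has degree $j-i$, and so vanishes for $j>i$. We write $f_i\colon X_i\to Y_i$ for the diagonal components and $M_f$ for the class of $f$ in $\mathcal D(\mathscr A)$. Every element of $\operatorname{Hom}(M_\xi,M_\eta)$ is of the form $M_f$. The cone of $f$ is a complex with terms $X_{i-1}\oplus Y_i$.

Let $\mathcal W_{[a,b]}$ be the class of objects isomorphic to totalizations of complexes concentrated in positions $a\le i\le b$. These classes exhaust $\mathsf{tr}(\mathscr A)$.

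Applying $\mathscr A\to\mathcal B$ to $\xi$ gives a complex $\bar\xi$ of representable $\mathcal B$-modules. If $\xi$ is concentrated in positions $\ge0$, the kernel of $M_\xi\to\bar\xi$ has cohomology in negative degrees. Hence
$$H^0(M_\xi)=H_0(\bar\xi),\qquad H^{-1}(M_\xi)\to H_1(\bar\xi)\text{ is surjective.}\tag{1.1}$$

An *$(n+2)$-term complex* is one concentrated in positions $0,\dots,d$. Its *first map* is $X_d\to X_n$ and its *last map* is $X_1\to X_0$. It comes with maps
$$X_0\xrightarrow{\ p_\xi\ }M_\xi\xrightarrow{\ e_\xi\ }\Sigma^dX_d$$
that are natural in $\xi$.

The shifted dg duality $M^\dagger=\Sigma^dM^\vee$ is a duality between $\mathsf{tr}(\mathscr A)$ and $\mathsf{tr}(\mathscr A^{\rm op})$, with
$$H^i(M^\dagger)(X)=\operatorname{Hom}(M,\Sigma^{d+i}X).$$
The dual of $M_\xi$ is the totalization of an $(n+2)$-term complex $\xi^{\rm op}$ with terms $X_{d-i}$. The duality interchanges the maps $p$ and $e$.

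**Definition 1.1.** Let $\mathcal C_d(\mathscr A)$ consist of the $M\in\mathsf{tr}(\mathscr A)$ such that both $M$ and $M^\dagger$ are modules. An $(n+2)$-term complex $\xi$ is *left exact* if $M_\xi$ is a module. It is an *$n$-exact sequence* if $M_\xi\in\mathcal C_d(\mathscr A)$. In that case $M_\xi$ is its *defect* and $M_\xi^\dagger$ its *covariant defect*.

By (1.1), the defect is the cokernel of the last map. Short exact sequences of modules are the triangles with three terms in the heart. Therefore $\mathcal C_d(\mathscr A)$ is closed under extensions, and $\dagger$ preserves short exact sequences with terms in $\mathcal C_d(\mathscr A)$.

### 1.2. The axioms

Let $f\colon\eta\to\xi$ be a morphism of $(n+2)$-term complexes. Invertibility will always mean invertibility in $\mathcal D(\mathscr A)$. We call $f$ an *equivalence* if $f_0$, $f_d$ and $M_f$ are invertible.

Suppose that $f_d$ is invertible. Let $c(f)$ be the cone of the restriction of $f$ to positions $0,\dots,n$. This is an $(n+2)$-term complex, and $M_{c(f)}\cong\operatorname{Cone}(M_f)$. We call $f$ a *pullback along $f_0$* if $c(f)$ is left exact. *Pushouts* are defined dually.

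The following notion is due to Mochizuki and Nakaoka [MN26]. We fix this form of the axioms.

**Definition 1.2.** An *$n$-exact dg structure* is a class $\mathcal S$ of $n$-exact sequences satisfying the conditions below. Its members are *conflations*, and their first and last maps are *inflations* and *deflations*.

- **(Ex0)** The zero complex is in $\mathcal S$. The source of an equivalence is in $\mathcal S$ if and only if its target is.
- **(Ex1)** Composites of deflations are deflations.
- **(Ex2)** For $\xi\in\mathcal S$ and $u\colon Y\to X_0$ of degree zero, there is a pullback $\eta\to\xi$ along $u$ with $\eta\in\mathcal S$.
- **(Ex1$^{\rm op}$), (Ex2$^{\rm op}$)** The duals of (Ex1) and (Ex2) hold.

**Remark 1.3.** The notion does not depend on the usual variations in these axioms. The proof of Lemma 2.4 uses neither (Ex1$^{\rm op}$) nor the exactness of the cones in (Ex2) and (Ex2$^{\rm op}$). On the other hand, the classes produced by Lemma 2.5 are closed under all homotopy equivalences, and have pullbacks with $f_d=\mathrm{id}$ and $c(f)\in\mathcal S$. All formulations between these two are therefore equivalent.

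Our equivalences represent the isomorphisms of the category $\mathrm{htw}^{1,n,1}(\mathscr A)$ of [MN26], in which homotopies respect the three-step filtration by end terms and inner terms. Indeed, for finite degreewise split filtrations, a map is a filtered homotopy equivalence exactly when its graded pieces are homotopy equivalences.

For $n=1$ we obtain Chen's exact dg structures, since homotopy kernels are unique and a homotopy pullback square extends to a morphism that is the identity on kernels [Che24, dual of Corollary 3.35]. For an ordinary additive category we obtain the $n$-exact structures of [Jas16]; see [MN26].

### 1.3. Complexes with prescribed ends

We say that $M\in\mathsf{tr}(\mathscr A)$ has *weights in $[a,b]$* if, for all $X\in\mathscr A$,
$$\operatorname{Hom}(\Sigma^iX,M)=0\quad(i<a),\qquad\operatorname{Hom}(M,\Sigma^iX)=0\quad(i>b).$$
Objects of $\mathcal C_d(\mathscr A)$ have weights in $[0,d]$.

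A map $p\colon C\to M$ with $C\in\mathscr A$ is a *cover* if $H^0(p)$ is surjective. A map $e\colon M\to\Sigma^dA$ with $A\in\mathscr A$ is a *cocover* if $e^\dagger$ is a cover. Equivalently, every map $M\to\Sigma^dX$ with $X\in\mathscr A$ factors through $e$. The maps $p_\xi$ and $e_\xi$ are examples.

The next lemma belongs to the theory of weight structures [Bon10]. We prove it because direct summands are not available.

**Lemma 1.4.** *Let $M\in\mathsf{tr}(\mathscr A)$ have weights in $[0,m]$.*

1. *If $m\ge1$, then $M\in\mathcal W_{[0,m]}$.*
2. *If $m=0$, then $M\oplus Y\cong Z$ for some $Y,Z\in\mathscr A$. Thus $M\in\mathcal W_{[0,0]}$ if $\mathcal B$ is weakly idempotent complete.*
3. *If $m\ge1$, the fibre $V$ of a cover $C\to M$ has weights in $[0,m-1]$.*

*Proof.* (1) Choose $a\le0$ and $b\ge m$ with $M\in\mathcal W_{[a,b]}$. Suppose $a<0$. There is a triangle $\Sigma^aX\to M\to N$ with $N\in\mathcal W_{[a+1,b]}$, and its first map is zero. So $N\cong M\oplus\Sigma^{a+1}X$, and $M$ is the cone of a map $\Sigma^{a+1}X\to N$. Since $a+2\le1\le b$, we get $M\in\mathcal W_{[a+1,b]}$. Thus we may take $a=0$. If $b>m$, then $b-2\ge0$, and the dual argument lowers $b$ by one.

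(2) By (1) with $m=1$, there is a triangle $Y\to Z\to M\to\Sigma Y$. Its last map is zero.

(3) Both bounds follow from the long exact sequences. The lower one uses the surjectivity of $H^0(C)\to H^0(M)$. The upper one follows from
$$\operatorname{Hom}(V,\Sigma^iX)\cong\operatorname{Hom}(M,\Sigma^{i+1}X)\qquad(i\ge1).\tag{1.2}$$
This completes the proof. ∎

Let $M\in\mathcal C_d(\mathscr A)$ have a cover $p\colon C\to M$ and a cocover $e\colon M\to\Sigma^dA$. Put $V=\operatorname{fib}(p)$. By (1.2), $e$ corresponds to a unique map $e'\colon V\to\Sigma^nA$. We define the *middle object*
$$W(p,e)=\operatorname{fib}(e').$$
The object $V$ has weights in $[0,n]$, and every map $V\to\Sigma^nX$ factors through $e'$. The triangle $\Sigma^{n-1}A\to W(p,e)\to V\to\Sigma^nA$ then shows that $W(p,e)$ has weights in $[0,n-1]$.

**Lemma 1.5.** *The following are equivalent, and they hold under $(*)$.*

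1. *$W(p,e)\in\mathcal W_{[0,n-1]}$.*
2. *The diagram $C\xrightarrow{p}M\xrightarrow{e}\Sigma^dA$ is isomorphic to $(p_\xi,e_\xi)$ for an $n$-exact sequence $\xi$.*

*In (2) one can take $X_0=C$ and $X_d=A$, with the isomorphism equal to the identity on both ends.*

*Proof.* The object $\Sigma W(p_\xi,e_\xi)$ is the totalization of the part of $\xi$ in positions $1,\dots,n$. So (2) implies (1).

Conversely, represent $W(p,e)$ by a complex in positions $0,\dots,n-1$. The cone of $\Sigma^{n-1}A\to W(p,e)$ represents $V$. The cone of $V\to C$ is then the required $\xi$, after changing the sign on the summand $A$ if necessary. Under $(*)$, condition (1) follows from Lemma 1.4. ∎

**Definition 1.6.** An object $M\in\mathcal C_d(\mathscr A)$ is *realizable* if the conditions of Lemma 1.5 hold for every cover and every cocover of $M$.

By condition (2), realizability is preserved by $\dagger$. For $n=1$, it says that the objects $W(p,e)$, which always lie in the weak idempotent completion of $\mathcal B$, lie in $\mathcal B$.

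**Lemma 1.7.** *Let $g\colon B\to C$ have degree zero, and suppose $M=\operatorname{Cok}g$ lies in $\mathcal C_d(\mathscr A)$. Assume either $(*)$, or that $n=1$ and $\tau_{\le0}\operatorname{fib}(g)\in\mathcal W_{[0,0]}$. Then $g$ is the last map of an $n$-exact sequence.*

*Proof.* Let $V$ be the fibre of $C\to M$, and lift $g$ to $b\colon B\to V$. Since $H^{-1}(M)=0$, the module $H^0(V)$ is the image of $g$. So $b$ is a cover. By Lemma 1.4(3), applied twice, $V'=\operatorname{fib}(b)$ has weights in $[0,n-1]$.

The octahedral axiom gives a triangle $V'\to\operatorname{fib}(g)\to\Sigma^{-1}M$, so $V'\cong\tau_{\le0}\operatorname{fib}(g)$. Under either hypothesis, $V'\in\mathcal W_{[0,n-1]}$. Form the cone of $V'\to B$, which represents $V$. Then form the cone of a representative of $V\to C$, adjusted by a boundary so that it restricts to $g$ on $B$. The resulting complex has totalization $M$ and last map $g$. ∎

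**Lemma 1.8.** *Let $\eta,\xi$ be $(n+2)$-term complexes with terms $Y_i,X_i$, and let $\phi\in\operatorname{Hom}(M_\eta,M_\xi)$. Let $u\colon Y_0\to X_0$ and $v\colon Y_d\to X_d$ be degree zero maps satisfying $\phi p_\eta=p_\xi u$ and $e_\xi\phi=(\Sigma^dv)e_\eta$ in $\mathcal D(\mathscr A)$. Then $\phi=M_f$ for a morphism $f$ with $f_0=u$ and $f_d=v$.*

*Proof.* Choose any representative $f$ of $\phi$. The map $p_\xi(f_0-u)$ is the boundary of some $h\colon Y_0\to M_\xi$ of degree $-1$. For degree reasons, $h$ has components only in $X_0$ and $X_1$. Extend $h$ by zero to $M_\eta$ and subtract its boundary from $f$. This achieves $f_0=u$ and leaves $f_i$ unchanged for $i\ge2$. The dual correction achieves $f_d=v$ and leaves $f_i$ unchanged for $i\le d-2$, in particular for $i=0$. ∎

## 2. Classifying $n$-exact dg structures

### 2.1. Regular modules

By Lemma 1.4, every object of $\mathcal C_d(\mathscr A)$ is the defect of an $n$-exact sequence. In particular, it is finitely presented.

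**Definition 2.1.** Let $\mathcal L(\mathscr A)$ consist of the modules $M$ such that $N$ and $M/N$ lie in $\mathcal C_d(\mathscr A)$ for every finitely generated submodule $N\subseteq M$. The category of *regular* modules is
$$\mathcal R_d(\mathscr A)=\{M\in\mathcal L(\mathscr A)\mid M^\dagger\in\mathcal L(\mathscr A^{\rm op})\}.$$

As in [Oga26], a subcategory $\mathcal M\subseteq\mathcal C_d(\mathscr A)$ is *bi-Serre* if $\mathcal M$ is a Serre subcategory of $\operatorname{coh}\mathcal B$ and $\mathcal M^\dagger$ is one of $\operatorname{coh}\mathcal B^{\rm op}$.

**Proposition 2.2.** *The category $\mathcal R_d(\mathscr A)$ is a Serre subcategory of $\operatorname{coh}\mathcal B$. Its Serre subcategories are exactly the bi-Serre subcategories of $\mathcal C_d(\mathscr A)$.*

*Proof.* Every $M\in\mathcal L(\mathscr A)$ is coherent. Let $N'\subseteq N\subseteq M$ be finitely generated and put $Q=N/N'$. The sequence $0\to N'\to N\to Q\to0$ shows that $Q\in\mathsf{tr}(\mathscr A)$ and that $\operatorname{Hom}(Q,\Sigma^iX)=0$ for $i\ne d,d+1$. The sequence $0\to Q\to M/N'\to M/N\to0$ gives the same vanishing for $i\ne d-1,d$. Hence $Q\in\mathcal C_d(\mathscr A)$.

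So $\mathcal L(\mathscr A)$ consists of the objects of $\operatorname{coh}\mathcal B$ all of whose subquotients in $\operatorname{coh}\mathcal B$ lie in $\mathcal C_d(\mathscr A)$. A subquotient of an extension is an extension of subquotients. Therefore $\mathcal L(\mathscr A)$ is a Serre subcategory.

The dual of a short exact sequence in $\mathcal L(\mathscr A)$ is a short exact sequence of finitely presented modules. Its middle term lies in $\mathcal L(\mathscr A^{\rm op})$ if and only if both outer terms do. Thus $\mathcal R_d(\mathscr A)$ is a Serre subcategory too.

Now $\dagger$ is a duality between the abelian categories $\mathcal R_d(\mathscr A)$ and $\mathcal R_d(\mathscr A^{\rm op})$. So every Serre subcategory of $\mathcal R_d(\mathscr A)$ is bi-Serre. Conversely, a bi-Serre subcategory lies in $\mathcal R_d(\mathscr A)$ by definition. ∎

### 2.2. Proof of the classification theorem

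For a class $\mathcal S$ of $n$-exact sequences, let $\mathcal M_{\mathcal S}$ be the category of its defects. For $\mathcal M\subseteq\mathcal C_d(\mathscr A)$, let $\mathcal S_{\mathcal M}$ be the class of $(n+2)$-term complexes $\xi$ with $M_\xi\in\mathcal M$.

**Theorem 2.3.** *The assignments $\mathcal S\mapsto\mathcal M_{\mathcal S}$ and $\mathcal M\mapsto\mathcal S_{\mathcal M}$ are inverse isomorphisms between the poset of $n$-exact dg structures on $\mathscr A$ and the poset of Serre subcategories of $\mathcal R_d(\mathscr A)$ whose objects are realizable. Under $(*)$, the latter is the poset of all Serre subcategories of $\mathcal R_d(\mathscr A)$.*

We prove the two directions separately.

**Lemma 2.4.** *Let $\mathcal S$ be an $n$-exact dg structure and put $\mathcal M=\mathcal M_{\mathcal S}$. Then $\mathcal M$ is a Serre subcategory of $\mathcal R_d(\mathscr A)$, its objects are realizable, and $\mathcal S=\mathcal S_{\mathcal M}$.*

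*Proof.* **Step 1.** *If $f\colon\eta\to\xi$ is a morphism of conflations with $f_d$ invertible, then $M_f^\dagger$ is surjective and $M_f$ is injective.*

The map $e_\xi M_f=(\Sigma^df_d)e_\eta$ is a cocover, which gives the first claim. Let $y\colon Z\to M_\eta$, with $Z\in\mathscr A$, satisfy $M_fy=0$. Write $y=p_\eta u$, and let $f'\colon\zeta\to\eta$ be given by (Ex2) for $u$. Then $y=M_{f'}p_\zeta$. Since $p_\zeta$ is a cover, $M_{ff'}=0$. But $M_{ff'}^\dagger$ is surjective by the first claim. Hence $M_\zeta=0$, and so $y=0$.

**Step 2.** *If $M\in\mathcal M$ and $N\subseteq M$ is finitely generated, then $N,M/N\in\mathcal M$. Moreover, every cover $Y\to N$ is, up to an isomorphism of its target, the map $p_\eta$ of a conflation $\eta$.*

Write $M=M_\xi$ with $\xi\in\mathcal S$. Lift $Y\to M$ to $u\colon Y\to X_0$, and let $f\colon\eta\to\xi$ be given by (Ex2). By Step 1, $M_f$ identifies $M_\eta$ with $N$, and $p_\eta$ with the given cover. The dual argument shows that $\mathcal M^\dagger$ is also closed under finitely generated submodules.

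By Step 1, the map $M^\dagger\to N^\dagger$ is surjective. Both modules are finitely presented, so its kernel $K$ is finitely generated. Thus $K\in\mathcal M^\dagger$, and dualizing gives $M/N\cong K^\dagger\in\mathcal M$.

Step 2 and its dual show that $\mathcal M\subseteq\mathcal R_d(\mathscr A)$.

**Step 3.** *$\mathcal M$ is closed under extensions.*

Let $0\to M'\to M\to M''\to0$ be exact with $M',M''\in\mathcal M$, and choose a cover $p\colon C\to M$. By Step 2, the cover $C\to M''$ is the cokernel of a deflation $g'\colon B\to C$. Then $pg'$ is a cover of $M'$, and so is the cokernel of a deflation $g\colon B'\to B$. Since $\operatorname{Ker}p\subseteq\operatorname{Im}g'$, we have $\operatorname{Ker}p=\operatorname{Im}(g'g)$. By (Ex1), $M=\operatorname{Cok}(g'g)\in\mathcal M$.

**Step 4.** *Objects of $\mathcal M$ are realizable, and $\mathcal S_{\mathcal M}\subseteq\mathcal S$.*

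Let $M\in\mathcal M$ have a cover $p$ and a cocover $e$. By Step 2 we may assume $(M,p)=(M_\eta,p_\eta)$ with $\eta\in\mathcal S$. Write $e=(\Sigma^dv)e_\eta$. By (Ex2$^{\rm op}$), there is $f\colon\eta\to\zeta$ with $\zeta\in\mathcal S$, $f_d=v$ and $f_0$ invertible. Then
$$M_fp=p_\zeta f_0,\qquad e_\zeta M_f=e.$$
The map $M_f^\dagger$ is injective by the dual of Step 1. It is surjective because $e$ is a cocover. So $(p,e)$ is isomorphic to $(p_\zeta,e_\zeta)$, and $M$ is realizable.

Now let $\theta\in\mathcal S_{\mathcal M}$, and apply this to $(p_\theta,e_\theta)$. Lemma 1.8 turns the resulting isomorphism into an equivalence $\theta\to\zeta$. Hence $\theta\in\mathcal S$. The inclusion $\mathcal S\subseteq\mathcal S_{\mathcal M}$ holds by definition. ∎

**Lemma 2.5.** *Let $\mathcal M$ be a Serre subcategory of $\mathcal R_d(\mathscr A)$ whose objects are realizable. Then $\mathcal S_{\mathcal M}$ is an $n$-exact dg structure.*

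*Proof.* Axiom (Ex0) is clear. The hypotheses are self-dual, so it remains to prove (Ex2) and (Ex1).

(Ex2): Let $\xi\in\mathcal S_{\mathcal M}$ and $u\colon Y\to X_0$. Factor $p_\xi u$ through its image as
$$Y\xrightarrow{\ p\ }N\xrightarrow{\ j\ }M_\xi.$$
Both $N$ and $M_\xi/N$ lie in $\mathcal M$. Hence $j^\dagger$ is surjective, and $e_\xi j$ is a cocover of $N$. Lemma 1.5 realizes $(p,e_\xi j)$ by some $\eta\in\mathcal S_{\mathcal M}$ with end terms $Y$ and $X_d$. Lemma 1.8 represents $j$ by $f\colon\eta\to\xi$ with $f_0=u$ and $f_d=\mathrm{id}$. Finally $M_{c(f)}\cong M_\xi/N$, so $c(f)\in\mathcal S_{\mathcal M}$.

(Ex1): Let $g\colon B\to C$ and $g'\colon C\to C'$ be the last maps of $\xi,\xi'\in\mathcal S_{\mathcal M}$. Let $a\colon X'_2\to C$ be the map preceding $g'$ in $\xi'$. By (1.1), $a$ is a weak kernel of $g'$ in $\mathcal B$. So there is an exact sequence
$$\mathcal B(-,X'_2)\to\operatorname{Cok}g\to\operatorname{Cok}(g'g)\to\operatorname{Cok}g'\to0.$$
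It follows that $\operatorname{Cok}(g'g)\in\mathcal M$. Under $(*)$, Lemma 1.7 shows that $g'g$ is a deflation.

It remains to treat $n=1$. Let $f$ be the pullback of $\xi$ along $a$ constructed above. The conflation $c(f)$ has the form $Y_1\to X_2'\oplus B\xrightarrow{(a,g)}C$. Its left exactness gives $Y_1\cong\tau_{\le0}\operatorname{fib}(a,g)$.

The map $g'g$ factors as $B\to\operatorname{Cone}(a)\to C'$. The fibres of these two factors are $\operatorname{fib}(a,g)$ and $\Sigma^{-1}M_{\xi'}$. This gives a triangle
$$\operatorname{fib}(a,g)\to\operatorname{fib}(g'g)\to\Sigma^{-1}M_{\xi'}.$$
Its third term is concentrated in degree $1$. Hence $\tau_{\le0}\operatorname{fib}(g'g)\cong Y_1$, and Lemma 1.7 applies again. ∎

*Proof of Theorem 2.3.* Every object of $\mathcal C_d(\mathscr A)$ is a defect, so $\mathcal M_{\mathcal S_{\mathcal M}}=\mathcal M$. Both assignments preserve inclusions. The first assertion now follows from Lemmas 2.4 and 2.5, and the second from Lemma 1.5. ∎

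**Example 2.6.** Let $0\to S\to P\to S'\to0$ be the almost split sequence for the path algebra of the quiver $A_2$ over a field. Let $\mathscr A=\mathcal B$ be the category of finite-dimensional modules in which $P$ does not have multiplicity exactly one. Then $P\in\mathsf{tr}(\mathscr A)$, since it is the cone of a split injection $P^2\to P^3$.

The defect of the sequence is simple and has simple dual, so it lies in $\mathcal R_2(\mathscr A)$. The middle object for the ends $S,S'$ is $P\notin\mathcal B$. Thus this defect is not realizable, and $\mathcal R_2(\mathscr A)$ is not the defect category of an exact structure.

### 2.3. The greatest $n$-exact dg structure

**From now on we assume $(*)$.**

Call an $n$-exact sequence *stable* if it has an $n$-exact pullback along every map to $X_0$, and an $n$-exact pushout along every map from $X_d$. The following extends the theorems of Sieg–Wegner [SW11] and Crivei [Cri12], which concern ordinary categories and $n=1$.

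**Corollary 2.7.** *The $n$-exact dg structures on $\mathscr A$ form a complete lattice. Its greatest element is the class of stable $n$-exact sequences, and has defect category $\mathcal R_d(\mathscr A)$.*

*Proof.* Conflations are stable. By Theorem 2.3, it remains to show that a stable sequence $\xi$ has regular defect.

A finitely generated submodule $N\subseteq M_\xi$ is the image of $p_\xi u$ for some $u$. Let $f\colon\eta\to\xi$ be a pullback along $u$ with $\eta$ an $n$-exact sequence. Since $\operatorname{Cone}(M_f)$ is a module, $M_f$ is injective. So $N\cong M_\eta\in\mathcal C_d(\mathscr A)$.

Since $f_d$ is invertible, $M_f^\dagger$ is surjective. Its fibre $(M_\xi/N)^\dagger$ is therefore a module. This proves $M_\xi\in\mathcal L(\mathscr A)$, and the dual argument gives $M_\xi^\dagger\in\mathcal L(\mathscr A^{\rm op})$. ∎

Because regularity is tested on single modules, the classification needs only finitely many of the higher products of $\mathscr A$.

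**Proposition 2.8.** *Let $\mathscr A$ be linear over a field, with strictly unital minimal model $H=(H^*\mathscr A,m_2,m_3,\dots)$. The subcategory $\mathcal R_d(\mathscr A)\subseteq\operatorname{Mod}\mathcal B$, and hence the lattice of $n$-exact dg structures, is determined by $m_2,\dots,m_{n+2}$. In general $m_2,\dots,m_{n+1}$ do not determine this subcategory.*

*Proof.* A quasi-isomorphism of $A_\infty$-categories induces an equivalence of the homotopy categories of twisted complexes [Sei08, §3]. So $\mathcal W_{[0,d]}$ can be computed with twisted complexes $\xi$ over $H$ in positions $0,\dots,d$.

At most $d$ twisting components of $\xi$ are composable. The Maurer–Cartan equation, and the differentials of the complexes of maps $X\to\xi$ and $\xi\to X$, therefore involve only $m_2,\dots,m_{d+1}$. These operations determine which $\xi$ are $n$-exact. The last and first maps of such $\xi$ give all pairs $(M,M^\dagger)$ with $M\in\mathcal C_d(\mathscr A)$, up to isomorphism. Definition 2.1 uses nothing else.

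For the last assertion, work over $\mathbb F_2$. Take objects $X_0,\dots,X_{d+1}$. As a basis of morphisms take the identities, maps $a_i\colon X_i\to X_{i-1}$ of degree $0$, and a map $c\colon X_{d+1}\to X_0$ of degree $-n$. All products of non-identity basis elements are zero, except that
$$m_{n+2}(a_1,\dots,a_{d+1})=\lambda c,\qquad\lambda\in\mathbb F_2.$$
The $A_\infty$-relations hold because $c$ is composable only with identities. Let $\mathscr A_\lambda$ be a dg model with finite sums adjoined, and let $S_i$ be the simple module at $X_i$.

Let $\lambda=1$ and $\xi=(X_d\to\dots\to X_0)$. The complex of maps $X_i\to\xi$ has basis $\mathrm{id},a_i$ for $1\le i\le d$, and basis $a_{d+1},c$ for $i=d+1$. In each case the differential sends the first element to the second. So $M_\xi\cong S_0$. Likewise $M_\xi^\dagger$ is the simple left module at $X_d$. Hence $S_0\in\mathcal R_d(\mathscr A_1)$.

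For $\lambda=0$ we may take the model with zero differential, which has $\mathcal B$ as a retract. Then $\operatorname{Ext}^{d+1}_{\mathcal B}(S_0,S_{d+1})\ne0$ embeds into $\operatorname{Hom}(S_0,\Sigma^{d+1}S_{d+1})$. So $S_0\notin\mathcal W_{[0,d]}$, and $S_0\notin\mathcal R_d(\mathscr A_0)$. ∎

## 3. Lifting exact structures from the homotopy category

### 3.1. The lifting criterion

An $n$-exact dg structure $\mathcal S$ on $\mathscr A$ *lifts* an $n$-exact structure $\mathcal E$ on $\mathcal B$ if $\mathcal E=\{\bar\xi\mid\xi\in\mathcal S\}$. Theorem 2.3 applies to both $\mathscr A$ and $\mathcal B$, and embeds both posets of structures into the lattice of Serre subcategories of $\operatorname{coh}\mathcal B$. We write $\ddagger$ for the shifted duality over $\mathcal B$.

Put $\pi_!=-\otimes^{\mathbf L}_{\mathscr A}\mathcal B$, so that $\pi_!M_\xi=\bar\xi$. We use the same symbol for left modules. The functor $\pi_!$ preserves $\mathcal D^{\le0}$, and $H^0(\pi_!N)=H^0(N)$ for $N\in\mathcal D^{\le0}(\mathscr A)$. Looking at the top cohomology of a cone, we see that $\pi_!$ reflects isomorphisms between objects that are bounded above.

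A module $M$ is *$\pi$-acyclic* if $\pi_!M$ is concentrated in degree zero, that is, if $\operatorname{Tor}_i^{\mathscr A}(M,\mathcal B)=0$ for all $i>0$. The next lemma is an analogue of Wall's realization of chain complexes [Wal66].

**Lemma 3.1.** *Let $N\in\mathcal D^{\le0}(\mathscr A)$, let $P=(P_m\to\dots\to P_0)$ be a complex in $\mathcal B$, and let $\alpha\colon P\to\pi_!N$ be an isomorphism in $\mathcal D(\mathcal B)$. There are a complex $\xi$ with $\bar\xi=P$ and an isomorphism $M_\xi\to N$ inducing $H^0(\alpha)$.*

*Proof.* The composite $P_0\to H^0(P)\to H^0(N)$ defines a map $p\colon P_0\to N$. Its image $\pi_!p$ is the restriction of $\alpha$ to $P_0$. If $m=0$, then $p$ is invertible.

Otherwise let $v\colon V\to P_0$ be the fibre of $p$. Since $H^0(p)$ is surjective, $V\in\mathcal D^{\le0}(\mathscr A)$. Write $P$ as the cone of $\delta\colon P'\to P_0$, where $P'$ has terms $P_m,\dots,P_1$. Comparing triangles gives an isomorphism $\alpha'\colon P'\to\pi_!V$ with $(\pi_!v)\alpha'=\delta$.

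By induction there is $\xi'$ over $P'$ with an isomorphism $M_{\xi'}\to V$ inducing $H^0(\alpha')$. The restriction of $M_{\xi'}\to V\to P_0$ to $P_1$ is then the differential of $P$. Take for $\xi$ the cone of a representative of $M_{\xi'}\to P_0$. ∎

**Theorem 3.2.** *Let $\mathcal E$ be an $n$-exact structure on $\mathcal B$ with defect category $\mathcal M$. Consider the conditions:*

- *(a) $\mathcal E$ lifts to $\mathscr A$;*
- *(b) all modules in $\mathcal M$ and in $\mathcal M^\ddagger$ are $\pi$-acyclic;*
- *(c) $\mathcal M\subseteq\mathcal R_d(\mathscr A)$.*

*Then (a) and (b) are equivalent and imply (c). The only possible lift is $\mathcal S_{\mathcal M}$. If $n\le2$, all three conditions are equivalent.*

*Proof.* Let $\mathcal S$ lift $\mathcal E$. By (1.1), its defect category is $\mathcal M$. This gives (c) and $\mathcal S=\mathcal S_{\mathcal M}$. For $\xi\in\mathcal S$, the complexes $\pi_!M_\xi=\bar\xi$ and $\pi_!M_\xi^\dagger=\bar\xi^{\,\rm op}$ have homology only in degree zero, and $M_\xi^\dagger$ is the covariant defect of $\bar\xi$. This gives (b).

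(b)$\Rightarrow$(a): Let $P\in\mathcal E$ have defect $M$. Then $P\cong\pi_!M$, so Lemma 3.1 gives $\xi$ with $\bar\xi=P$ and $M_\xi\cong M$. Consider the truncation map $M_\xi^\dagger\to H^0(M_\xi^\dagger)=M^\ddagger$. After applying $\pi_!$, both sides are concentrated in degree zero, and the map is an isomorphism there. So the truncation map is invertible, and $\xi$ is $n$-exact.

Thus $\mathcal M\subseteq\mathcal C_d(\mathscr A)$ and $\mathcal M^\dagger=\mathcal M^\ddagger$, so $\mathcal M$ is bi-Serre for $\mathscr A$. By Proposition 2.2 and Theorem 2.3, $\mathcal S_{\mathcal M}$ is an $n$-exact dg structure. We have just seen that every member of $\mathcal E$ comes from it. Conversely, if $\xi\in\mathcal S_{\mathcal M}$, then $\bar\xi=\pi_!M_\xi$ resolves $M_\xi\in\mathcal M$. So $\bar\xi\in\mathcal E$, by Theorem 2.3 for $\mathcal B$.

(c)$\Rightarrow$(b) for $d\le3$: Let $M=M_\xi\in\mathcal M$ and put $P=\bar\xi$. By (1.1), $H_1(P)=0$ and $H_1(P^{\rm op})=0$. In particular, $P_2\to P_1\to P_0$ begins a projective resolution of $M$. Since $M\in\mathcal C_d(\mathcal B)$, we get
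$$H_{d-i}(P^{\rm op})(X)=\operatorname{Ext}^i_{\mathcal B}(M,X)=0\qquad(i=0,1).$$
As $d\le3$, it follows that $P^{\rm op}$ is a projective resolution of $M^\dagger$. So, for every $M\in\mathcal M$, the module $M^\dagger$ is $\pi$-acyclic and
$$M(X)\cong\operatorname{Ext}^d_{\mathcal B^{\rm op}}(M^\dagger,X).\tag{3.1}$$

Let $K\in\mathsf{tr}(\mathcal B)$ be the fibre of $P\to M$. It has weights in $[2,d]$, so $K^\ddagger$ has weights in $[0,1]$. By Lemma 1.4, $K^\ddagger$ is a complex $Q_1\to Q_0$ in $\mathcal B$. The dual triangle $M^\ddagger\xrightarrow{\theta}M^\dagger\to K^\ddagger$ gives an exact sequence of left modules
$$0\to\operatorname{Ker}\theta\to Q_1\to Q_0\to\operatorname{Cok}\theta\to0.$$

Since $\theta$ is a map of coherent modules, $\operatorname{Ker}\theta\in\mathcal M^\ddagger$ and $\operatorname{Cok}\theta\in\mathcal M^\dagger$. Objects of $\mathcal M^\ddagger$ have no nonzero maps to representable modules, so $\operatorname{Ker}\theta=0$. Then $\operatorname{Cok}\theta$ has projective dimension at most $1<d$, so it vanishes by (3.1). Hence $K=0$. This says that $M$ is $\pi$-acyclic, and so is $M^\ddagger\cong M^\dagger$. ∎

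**Corollary 3.3.** *There is a greatest liftable structure $\mathcal E_{\rm lift}$ on $\mathcal B$. The liftable structures are exactly its substructures. Lifting identifies them with the substructures of the lift of $\mathcal E_{\rm lift}$.*

*Proof.* Condition (b) passes to Serre subcategories. The join of a family of Serre subcategories of $\mathcal R_d(\mathcal B)$ is the extension closure of their union. Since $\ddagger$ is exact and $\pi$-acyclic modules are closed under extensions, (b) also passes to joins. Now apply Theorems 2.3 and 3.2. ∎

For $n\le2$, the defect category of $\mathcal E_{\rm lift}$ is thus $\mathcal R_d(\mathscr A)\cap\mathcal R_d(\mathcal B)$. The bound on $n$ is sharp.

**Example 3.4.** Let $n\ge3$ and work over $\mathbb F_2$. Define a minimal $A_\infty$-category with objects $X_0,\dots,X_d,Z$. A basis of morphisms consists of the identities and
$$a_i\colon X_i\to X_{i-1},\qquad u\colon Z\to X_0,\qquad v\colon X_d\to Z,\qquad c\colon X_d\to X_0,$$
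of degrees $0$, $-1$, $3-d$ and $2-d$. The only nonzero products of non-identity basis elements are
$$m_2(u,v)=c=m_d(a_1,\dots,a_d).$$
Again the $A_\infty$-relations hold because $c$ is composable only with identities. Let $\mathscr A$ be a dg model with finite sums adjoined.

Place $X_i$ in position $i$ and $Z$ in position $2$. The maps $a_i,u,v$ define a twisted complex $\xi$, since $c+c=0$. The complexes of maps to $\xi$ from $Z$, and from $X_i$ with $0<i<d$, are two-dimensional and acyclic. The complex of maps from $X_d$ has differential
$$\mathrm{id}\mapsto a_d+v,\qquad a_d\mapsto c,\qquad v\mapsto c,$$
and is acyclic too. So $M_\xi$ is the simple module $S_0$ at $X_0$. The symmetric computation shows that $M_\xi^\dagger$ is simple. Hence $S_0\in\mathcal R_d(\mathscr A)$.

Since $d\ge4$, the maps $u,v,c$ have negative degree. So $X_d\to\dots\to X_0$ is $n$-exact in $\mathcal B$, with simple defects, and $S_0\in\mathcal R_d(\mathcal B)$. The finite sums of copies of $S_0$ form a Serre subcategory $\mathcal M$ satisfying (c). But $\xi\in\mathcal S_{\mathcal M}$, while $\bar\xi$ has $\Sigma^2Z$ as a direct summand and is not $n$-exact. Thus (a) fails.

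### 3.2. Prescribing both posets

Let $\mathcal B_0$ be a small additive category that is linear over a field $k$ and satisfies $(*)$. Put $D=\operatorname{Hom}_k(-,k)$, and now write $\ddagger$ for the shifted duality over $\mathcal B_0$. For a complex $F$ of left or right modules and a bounded complex $P$ in $\mathcal B_0$, let $F(P)$ be the total complex obtained by evaluating $F$ on $P$.

We detect Serre subcategories by injective modules, as in [Her97, Kra97].

**Lemma 3.5.** *Let $\mathcal E$ be an $n$-exact structure on $\mathcal B_0$ with defect category $\mathcal M$. Call a module $L$ torsion-free if $\operatorname{Hom}_{\mathcal B_0}(\mathcal M,L)=0$.*

1. *The injective hull of a torsion-free module is torsion-free.*
2. *There is an injective module $I$, containing every representable module, such that an $n$-exact sequence $P$ lies in $\mathcal E$ if and only if $I(P)$ is acyclic.*

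*Proof.* (1) A nonzero map from $N\in\mathcal M$ to the hull of $L$ restricts to a nonzero map $N'\to L$ on some finitely generated submodule $N'$. This submodule lies in $\mathcal M$.

(2) For a finitely presented module $M$, let $tM$ consist of the elements killed by some deflation. By (Ex1) and (Ex2), this is a submodule and $M/tM$ is torsion-free. If $tM=M$, a cover of $M$ factors through the cokernel of a deflation. Then $M$ is a finitely presented quotient of an object of $\mathcal M$, so $M\in\mathcal M$.

Let $I$ be the injective hull of $\bigoplus_MM/tM$, where $M$ runs over the isomorphism classes of finitely presented modules. It contains the representable modules, since they are torsion-free. By (1), a finitely presented $M$ lies in $\mathcal M$ if and only if $\operatorname{Hom}_{\mathcal B_0}(M,I)=0$. The only cohomology of $I(P)$ is $\operatorname{Hom}_{\mathcal B_0}(M_P,I)$, located at $I(P_0)$. So the claim follows from Theorem 2.3. ∎

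**Theorem 3.6.** *Let $\mathcal E_1,\mathcal E_2$ be $n$-exact structures on $\mathcal B_0$, with defect categories $\mathcal M_1,\mathcal M_2$. There is a connective dg category $\mathscr A$ such that $\mathcal B=H^0(\mathscr A)$ is a square-zero extension of $\mathcal B_0$ and, regarding $\mathcal B_0$-modules as $\mathcal B$-modules,*
$$\mathcal R_d(\mathscr A)=\mathcal M_1,\qquad\mathcal R_d(\mathcal B)=\mathcal M_2.$$
*The greatest liftable structure has defect category $\mathcal M_1\cap\mathcal M_2$.*

Idempotents and isomorphisms lift modulo a square-zero ideal. So $\mathscr A$ satisfies $(*)$, and it is idempotent complete if $\mathcal B_0$ is.

*Proof.* We may assume $\mathcal B_0\ne0$.

**Step 1.** *There is a complex $F$ of right modules, in degrees $-1$ and $0$, such that for every $n$-exact sequence $P$:*

- *$F(P)$ is acyclic if and only if $P\in\mathcal E_1$;*
- *$(H^0F)(P)$ is acyclic if and only if $P\in\mathcal E_2$.*

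*Moreover, $H^0F$ contains every representable module.*

Let $I_1,I_2$ be given by Lemma 3.5 for $\mathcal E_1,\mathcal E_2$, and let $L$ be the left module $DI_2$. For $P\in\mathcal E_1$, the complex $L(P)=D(I_2(P))$ is exact except at $L(P_0)$. It computes $\operatorname{Ext}^*(M_P^\ddagger,L)$, with $L(P_0)$ in degree $d\ge2$. Hence $\operatorname{Ext}^i(\mathcal M_1^\ddagger,L)=0$ for $i=0,1$.

Let $0\to L\to E^0\to E^1$ be a minimal injective copresentation. By Lemma 3.5(1) and the vanishing just proved, $E^0$, $E^0/L$ and $E^1$ are torsion-free for $\mathcal M_1^\ddagger$. So $E^0(P)$ and $E^1(P)$ are acyclic for $P\in\mathcal E_1$. The complex
$$F=\Sigma I_1\oplus(DE^1\to DE^0)$$
has $H^0F=DDI_2\supseteq I_2$, and has the required properties.

Dually, there is a complex $G$ of left modules with the same properties. Define a complex of bimodules and a dg category by
$$J(X,Y)=\bigl(G(Y)\otimes_kF(X)\bigr)^{(\mathbb N)},\qquad\mathscr A=\mathcal B_0\oplus J,\qquad J\cdot J=0.$$

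**Step 2.** *$\mathcal M_1\subseteq\mathcal R_d(\mathscr A)$.*

Regard $P\in\mathcal E_1$ as a complex in $\mathscr A$. The complexes $J(X,P)$ and $J(P,X)$ are acyclic. So $P$ is $n$-exact over $\mathscr A$, with the same two defects as over $\mathcal B_0$. These defects have the same submodules over $\mathcal B$ as over $\mathcal B_0$. The claim follows from Definition 2.1.

**Step 3.** *$\mathcal R_d(\mathscr A)\subseteq\mathcal M_1$.*

Let $\xi$ be an $n$-exact sequence with regular defect, and let $P$ be its image under $\mathscr A\to\mathcal B_0$. The components of $\xi$ involve only finitely many of the copies of $G\otimes_kF$ in $J$. Any other copy gives a dg submodule $G(P)\otimes_kF\subseteq M_\xi$. At each object, this submodule is a direct summand as a complex of vector spaces. Hence $H^*(G(P))\otimes_kH^*F$ is a $\mathcal B$-submodule of $H^*(M_\xi)$.

Suppose that $G(P)$ is not acyclic. Then the coherent module $M_\xi$ contains $H^0F$, and so contains $\mathcal B_0(-,Y)$ for some $Y\ne0$. This $\mathcal B$-module is finitely generated. It is not finitely presented, because the kernel $H^0J(-,Y)$ of $\mathcal B(-,Y)\to\mathcal B_0(-,Y)$ is an infinite direct sum of nonzero modules. This is a contradiction. So $G(P)$ is acyclic, and dually so is $F(P)$.

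Consequently the maps $M_\xi\to\mathcal B_0(-,P)$ and $M_\xi^\vee\to\mathcal B_0(P,-)$ are quasi-isomorphisms. Thus $P$ is $n$-exact with defect $M_\xi$. Since $F(P)$ is acyclic, $P\in\mathcal E_1$.

**Step 4.** We have $\mathcal B=\mathcal B_0\oplus(H^0G\otimes_kH^0F)^{(\mathbb N)}$. Steps 2 and 3 apply with $(H^0F,H^0G,\mathcal E_2)$ in place of $(F,G,\mathcal E_1)$. They give $\mathcal R_d(\mathcal B)=\mathcal M_2$.

By Theorem 3.2, the defects of a liftable structure lie in $\mathcal M_1\cap\mathcal M_2$. Conversely, every $P\in\mathcal E_1\cap\mathcal E_2$ is $n$-exact over both $\mathscr A$ and $\mathcal B$, so its two defects are $\pi$-acyclic. Hence the structure on $\mathcal B$ with defect category $\mathcal M_1\cap\mathcal M_2$ lifts. ∎
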